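# On the sample complexity of optimal dynamic auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who meets the same buyers repeatedly can earn far more than the sum of the static optima, even if no buyer may end up with negative utility. The optimal dynamic auction, however, needs the value distributions in order to be truthful at all. How much data can replace this knowledge? Does a longer horizon require more? With $n$ buyers, $T$ periods and arbitrary independent values in $[0,1]$, we show that $\tilde O(n\gamma/\varepsilon^2)$ samples per distribution, where $\gamma=\min\{1,\sqrt{n/T}\}$, suffice to come within $\varepsilon$ per period of the optimal dynamic revenue. The mechanism is exactly dynamically incentive compatible and ex post individually rational under every distribution. The bound is tight up to logarithms when $T\le n$, and when $T>n$ and $\varepsilon\ge n/T$.

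## 1 Introduction

The amount of data needed to design a one-shot auction is well understood. With $n$ buyers and independent values in $[0,1]$, it takes $\tilde\Theta(n/\varepsilon^2)$ samples per buyer to come within $\varepsilon$ of the optimal revenue (Guo, Huang and Zhang, 2019). Many auctions, including those for online advertising, are repeated among the same buyers. Linking them can raise revenue by an unbounded factor, even under ex post participation constraints (Papadimitriou et al., 2016). The reliance of such mechanisms on exact distributions is a recognized obstacle to their use (Liu and Psomas, 2018; Deng, Lahaie and Mirrokni, 2020). To our knowledge, their sample complexity has not been determined.

Two difficulties separate this problem from the static one. A static auction designed for the wrong distribution remains truthful. A dynamic auction generally does not, because it trades current payments against expected future utility. In addition, the optimal dynamic auction keeps a state with one coordinate per buyer, and no small class of mechanisms is known to contain it.

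We consider $T$ periods with one item each. All $nT$ value distributions may differ, and the seller has $N$ samples from each. Put $\gamma=\min\{1,\sqrt{n/T}\}$. We construct exactly truthful mechanisms whose revenue loss per period is

$$\tilde O\Big(\min\big\{\gamma,\ \sqrt{n\gamma/N}\big\}\Big).$$

We also show that no mechanism improves on this rate if $T\le n$, or if $T>n$ and the rate exceeds a constant multiple of $n/T$. In the remaining range, our bounds on the sample size differ by a factor of at most $\sqrt{T/n}$, up to logarithms.

There are two conclusions. First, for every horizon, the optimal dynamic auction needs no more samples per distribution than one static auction, up to logarithms. Second, once there are more periods than buyers, it needs fewer. The reason is that estimation error can be made to multiply the surplus that the optimal auction fails to extract, and this part of the surplus is small in long relationships.

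### 1.1 Related literature

**Dynamic auctions.** Ashlagi, Daskalakis and Haghpanah (2016) and Mirrokni et al. (2016) characterize optimal mechanisms for known distributions. We use their ideas of tracking promised utility in an account and postponing all rents to the last period. Mean-zero incentive payments appear in Athey and Segal (2013). Balseiro, Mirrokni and Paes Leme (2018) extract all but $\tilde O(\sqrt T)$ of the surplus from one buyer with a known distribution. Theorem 2 is a counterpart for many buyers and two samples.

The closest work is by Deng, Lahaie and Mirrokni (2019, 2020). They make dynamic mechanisms robust to estimation error by limiting misreports, and obtain sublinear regret in contextual auctions. Mirrokni et al. (2020) obtain constant-factor guarantees without knowing future distributions. Liu and Psomas (2018) obtain them without any distributional knowledge, under hazard rate conditions. We obtain exact truthfulness and vanishing loss without shape restrictions, together with minimax lower bounds.

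**Auctions from samples.** The static theory includes Cole and Roughgarden (2014), Guo, Huang and Zhang (2019), and Gonczarowski and Weinberg (2021). Samples hidden from the buyers are used by Fu et al. (2021) and Feng, Hartline and Li (2021). Mixing a report with sampled *replicas* and mapping it to a *surrogate* is due to Hartline, Kleinberg and Malekian (2011). Their surrogates come from a maximum-weight matching and determine the current outcome. Ours come from a supermartingale coupling and determine only the continuation of the mechanism.

## 2 Setup

In period $t$, buyer $i$ learns her value $v_t^i\sim F_t^i$ and submits a report in $[0,1]$. The mechanism chooses allocation probabilities $x_t^i\ge0$ with $\sum_i x_t^i\le1$, and bounded real payments $p_t^i$. It may randomize and make public announcements. The public history $H_t$ contains all reports, outcomes and announcements through period $t$. Buyers know $F=(F_t^i)$ and maximize the expectation of $\sum_t(v_t^ix_t^i-p_t^i)$.

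A mechanism is *feasible for $F$* if it has two properties.

- *Dynamic incentive compatibility.* After any history and for any current value in $[0,1]$, truthful reporting from then on is optimal when the others report truthfully.
- *Ex post individual rationality.* Under truthful reporting, every buyer's total utility is nonnegative almost surely.

Our mechanisms will also give nonnegative utility in each period. Let $\mathrm{OPT}(F)$ be the supremum of expected revenue over feasible mechanisms, and let $W(F)=\sum_t\mathbb E\max_i v_t^i$. The *gap* of a mechanism is $W(F)$ minus its revenue. The optimal gap is $L(F)=W(F)-\mathrm{OPT}(F)$. The *inefficiency* of a one-period allocation is $\mathbb E[\max_iv^i-\sum_iv^ix^i]$.

**Assumption 1.** The values lie in $[0,1]$ and are mutually independent. The seller has $N$ further independent draws from each $F_t^i$, which the buyers see only if he discloses them.

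A *sample-based mechanism* knows $F$ only through these draws and must be feasible for every $F$. Expectations include the undisclosed samples. The minimax loss per period is

$$\mathscr R(n,T,N)=\inf_{\mathcal M}\ \sup_F\ \frac{\mathrm{OPT}(F)-\mathrm{Rev}(\mathcal M,F)}{T},$$

where $\mathcal M$ ranges over sample-based mechanisms.

Let $X_t^i(z)$ be buyer $i$'s expected allocation given $H_{t-1}$ when she reports $z$ and the others are truthful. Put $U_t^i(z)=\int_0^zX_t^i$. A random variable $D_t^i$ is a *valid credit* if, with the others truthful,

$$\mathbb E[D_t^i\mid H_{t-1},\ i\text{ reports }z]=U_t^i(z)-\int U_t^i\,dF_t^i\qquad\text{for all }z.\tag{1}$$

The following form of the envelope theorem is proved in Appendix C.

**Lemma 1.**

(i) *In a feasible mechanism, every $X_t^i$ is nondecreasing. The conditional expectation $M_t^i$ of buyer $i$'s total utility given $H_t$ is a nonnegative martingale whose increments are valid credits. Revenue equals expected welfare minus $\sum_i\mathbb EM_0^i$.*

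(ii) *Suppose every $X_t^i$ is nondecreasing, and each buyer pays her report times her allocation in every period. Suppose buyer $i$ receives a final refund $b^i+\sum_tD_t^i\ge0$, where the $D_t^i$ are valid credits and $b^i$ depends only on $H_0$ and the others' reports. Then the mechanism is feasible, and revenue equals expected welfare minus $\sum_i\mathbb Eb^i$.*

**Notation.** The letters $c,C$ denote positive universal constants that may change between occurrences. The symbols $\lesssim,\gtrsim,\asymp$ hide such constants. We put $\Lambda=\log(2nTN)$, and $P(z)=P([0,z])$ for a distribution $P$. We use the metric

$$d(P,Q)=\sup_A\big|\sqrt{P(A)}-\sqrt{Q(A)}\big|,$$

where $A$ ranges over subintervals of $[0,1]$ and their complements.

## 3 The replica mechanism

The seller uses half of the samples to choose a plan. He keeps the other half hidden and uses it to carry out the plan truthfully.

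### 3.1 Plans

Let $P=(P_t^i)$ be finitely supported. A *plan for $P$* specifies allocations $x_t$ and balances $M_t\in\mathbb R_+^n$ as functions of the value profiles through period $t$, with $M_0$ constant. After every sequence of profiles through $t-1$, the functions

$$X^i(z)=\mathbb E_P[x_t^i\mid v_t^i=z],\qquad \xi^i(z)=\mathbb E_P[M_t^i-M_{t-1}^i\mid v_t^i=z]$$

must satisfy, on the support of $P_t^i$,

$$X^i\text{ is nondecreasing},\qquad \mathbb E_P\,\xi^i=0,\qquad \xi^i(z')-\xi^i(z)\ge(z'-z)X^i(z)\ \text{ for }z<z'.\tag{2}$$

The *gap* of a plan is $\sum_iM_0^i$ plus its total inefficiency under $P$. Minimizing it is a finite linear program.

A *priority rule* $\sigma$ gives each buyer a score that is a nondecreasing step function of her report. The highest positive score wins, with ties broken by index. Let $X^i_{\sigma,Q}(z)$ be the probability that $i$ wins with report $z$ when the others' values follow $Q$. Lemma C.3 gives a finite lottery $\mu$ over priority rules with $X^i=\sum_\sigma\mu_\sigma X^i_{\sigma,P}$ on the support. We hold scores constant from each support point up to the next, and use this formula to extend $X^i$ to $[0,1]$.

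### 3.2 The mechanism and its guarantee

Let $m=\lfloor N/2\rfloor$ and $r=\sqrt{C_0\Lambda/N}$, where $C_0$ is a large universal constant. Choose

$$\sqrt{18n}\,r\le\eta\le\frac1{6\Lambda},\qquad \beta=\frac{18r^2}{\eta},\qquad \kappa=e^{8\eta\Lambda}.\tag{3}$$

The *replica mechanism* takes a public plan for $P$ and $m$ hidden samples, called replicas, for each buyer and period. It runs the plan on a sequence of surrogate profiles $\tilde v_1,\tilde v_2,\dots$. Buyer $i$'s account starts at $\kappa M_0^i+2\beta T$.

In period $t$, let $X^i,\xi^i,\mu$ be the objects above after $\tilde v_1,\dots,\tilde v_{t-1}$. We drop the index $t$ where possible.

1. **Thin the priority rules.** If $i$ wins under $\sigma$ with report $z$, let her keep the item with probability
$$w_\sigma^i(z)=\frac{P^i(z)X^i_{\sigma,P}(z)}{P^i(z)X^i_{\sigma,P}(z)+3\beta}.$$
Let $\bar x$ be the $\mu$-mixture of the thinned rules. Each $\bar x^i$ is nondecreasing in $i$'s report.

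2. **Test and allocate.** Insert the report $z^j$ at a uniformly random position $k_j$ among buyer $j$'s replicas. This gives a list $Z^j=(Z_0^j,\dots,Z_m^j)$. Draw a second position $l_j\ne k_j$ uniformly. Set $A^j(k,l)=1$ if the list without entries $k,l$ has empirical distribution within $d$-distance $2r$ of $P^j$, and $A^j(k,l)=0$ otherwise. Allocate
$$\bar x(z^1,\dots,z^n)\prod_jA^j(k_j,l_j).$$

3. **Estimate the credits.** Holding the lists fixed, let $Y^i(y)$ be the average of
$$\bar x^i\big(y,(Z^j_{k_j})_{j\ne i}\big)\prod_{j\ne i}A^j(k_j,l_j)$$
over all possible positions $(k_j,l_j)_{j\neq i}$. Define
$$f^i(k)=\frac1m\sum_{l\ne k}A^i(k,l)\int_{Z_l^i}^{Z_k^i}Y^i(y)\,dy.$$

4. **Draw the surrogates.** Using the lists but not the realized positions, couple a uniform position $k$ with $\tilde v^i\sim P^i$ so that $\bar\xi^i(k)=\mathbb E[\xi^i(\tilde v^i)\mid k]$ satisfies
$$\kappa\,\bar\xi^i(k)\le f^i(k)+2\beta\qquad\text{for all }k.\tag{4}$$
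Lemma A.2 shows that this is always possible. Draw $\tilde v_t^i$ given $k=k_i$, independently across buyers.

5. **Update the accounts.** With the plan's balances evaluated along the surrogates, add to buyer $i$'s account
$$D_t^i=f^i(k_i)+\kappa\big(M_t^i-M_{t-1}^i-\bar\xi^i(k_i)\big).$$
Then disclose everything used in this period.

Buyers pay their reports times their allocations, and the accounts are refunded in period $T$. The plan, the lotteries and the couplings solve finite linear programs, so they can be selected measurably.

**Theorem 1.** *Let $\hat F$ consist of the empirical distributions of the first $m$ samples. Run the replica mechanism on a minimum-gap plan for $\hat F$, using $m$ other samples as replicas. If (3) holds, then for every $F$ the mechanism is feasible and*

$$\mathrm{OPT}(F)-\mathrm{Rev}\ \lesssim\ \eta\Lambda\,L(F)+\frac{nT\Lambda^2}{\eta N}.$$

The first term is a relative error, and it multiplies only the optimal gap. The second is the cost of events too rare to estimate to relative accuracy $\eta$. The surrogates have exactly the law for which the plan was designed, so the proof needs no union bound over histories or plans.

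### 3.3 Long horizons

When $T$ is large, the optimal gap is small, and a small gap can be guaranteed with almost no data.

**Theorem 2.** *With $N=2$, there is a sample-based mechanism whose gap is at most $C\big(\sqrt{nT\log(4nT)}+n\log(4nT)\big)$ for every $F$.*

Inserting this bound on $L(F)$ into Theorem 1 gives the upper bound stated in the introduction.

**Corollary 1.** *For all $n,T\ge1$ and $N\ge2$,*

$$\mathscr R(n,T,N)\lesssim\Lambda^2\min\big\{\gamma,\sqrt{n\gamma/N}\big\}.$$

## 4 Information-theoretic limits of sample-based dynamic auctions

Static lower bounds do not add up over periods, since both the learner and the benchmark can link the periods. We use two constructions.

### 4.1 Short horizons

**Theorem 3.** *For $n\ge2$ and all $T,N\ge1$,*

$$\mathscr R(n,T,N)\gtrsim\min\big\{\gamma^2,\ \gamma\sqrt{n/N}\big\}.$$

When $T\le n$ we have $\gamma=1$, so this matches Corollary 1 up to logarithms for every sample size.

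### 4.2 Long horizons

**Theorem 4.** *For all $n,T,N\ge1$,*

$$\mathscr R(n,T,N)\ge c\min\big\{\gamma,\sqrt{n\gamma/N}\big\}-C\gamma^2.$$

Let $N(\varepsilon)$ be the least $N$ with $\mathscr R(n,T,N)\le\varepsilon$. Solving the preceding bounds for $N$ gives the sample complexity.

**Corollary 2.** *Let $n\ge2$ and $\varepsilon\le c\gamma$. If $T\le n$ or $\varepsilon\ge n/T$, then*

$$\frac{n\gamma}{\varepsilon^2}\ \lesssim\ N(\varepsilon)\ \lesssim\ \frac{n\gamma}{\varepsilon^2}\log^4\frac{nT}{\varepsilon}.$$

### 4.3 Sketches of the proofs

Both proofs hide a sign in each perturbed distribution and average over the signs, following Assouad (1983).

For Theorem 3, we compute the optimal dynamic revenue exactly by a change of measure. This produces history-dependent virtual values. Each hidden sign determines which of two buyers has the larger one, so every misjudged sign costs revenue. Guo, Huang and Zhang (2019) use a similar comparison with a reference buyer in the static problem.

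For Theorem 4, each buyer has two rare intermediate values. Serving either one creates the same rent for her highest value, and the hidden sign determines which creates more welfare. Both sellers face essentially the same problem of financing rents from a nonnegative account. We compare them through the value of that problem, without solving it.

## 5 Discussions

For a loss of $\varepsilon$ per period, one static auction requires about $n/\varepsilon^2$ samples per distribution. In the long-horizon range of Corollary 2, the dynamic optimum requires about $n^{3/2}/(\sqrt T\varepsilon^2)$. Two samples suffice once $T$ exceeds $n/\varepsilon^2$ by a logarithmic factor. This saving does not come from pooling data, since the distributions in different periods may be unrelated.

The results concern information rather than computation, and the linear program for a plan has exponential size. Exact truthfulness uses the secrecy of each period's replicas until that period's reports are submitted.

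**An open problem.** For $n\ge2$, $T>n$ and $\varepsilon\le cn/T$, we have shown only that $N(\varepsilon)$ lies between $n\gamma^2/\varepsilon^2$ and $n\gamma/\varepsilon^2$, up to logarithms. What is the exact dependence on $T/n$ at this accuracy, where the total loss is below a constant per buyer?

## Appendix A. Proofs for upper bounds

Put $\zeta=6\eta\Lambda\le1$. For large $C_0$, condition (3) implies $N\ge4$ and

$$e^{-\Lambda}\le\frac1N\le\beta,\qquad n\beta\le\eta,\qquad \frac2{m+1}\le r^2,\qquad \Big(1+\frac1m\Big)(1+\eta)e^\zeta\le\kappa.$$

**Lemma A.1.** *Suppose $d(P^j,Q^j)\le3r$ for all $j$. Fix a priority rule and omit it from the notation. For all $i$ and $z$,*

$$w^iX_Q^i\,Q^i\le e^\zeta X_P^i\,P^i,\qquad w^iX_Q^i\,(1-Q^i)\le(1+\eta)e^\zeta X_P^i\,(1-P^i)+\beta,\tag{5}$$

*where all functions are evaluated at $z$. Moreover, the inefficiency of the thinned rule under $Q$ is at most $e^\zeta$ times that of the original rule under $P$, plus $Cn\beta\Lambda$.*

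*Proof.* Let $R_u^j=(1-u)P^j+uQ^j$ for $u\in[0,1]$. Let $A$ be an interval or its complement, and put $a=\min\{P^j(A),Q^j(A)\}$. Then $|P^j(A)-Q^j(A)|\le6r\sqrt a+9r^2\le\eta a+\beta$. Hence, for an interval $I$ with $a_j=R_u^j(I)$,

$$|P^j(I)-Q^j(I)|\le\eta\min\{a_j,1-a_j\}+\beta\le2\eta a_j(1-a_j)+\beta.\tag{6}$$

**Step 1: products.** Let $\Pi(u)=\prod_{j\in J}a_j$, where $J$ is a set of buyers and $a_j=R_u^j(I_j)$ for intervals $I_j$. We have

$$\Pi\sum_j(1-a_j)\le\Pi\log(1/\Pi)\le\Lambda\Pi+e^{-\Lambda}$$

and

$$\sum_j\prod_{k\ne j}a_k=\sum_j(1-a_j)\prod_{k\ne j}a_k+|J|\,\Pi\le1+n\Pi.$$

By (6), $\Pi'\le2\eta(\Lambda\Pi+\beta)+\beta(1+n\Pi)\le\zeta\Pi+3\beta$. Therefore

$$\Pi(1)\le e^\zeta\big(\Pi(0)+3\beta\big).\tag{7}$$

When $i$'s score at $z$ is positive, both $X_P^i$ and $P^iX_P^i$ are such products. Otherwise they vanish under both $P$ and $Q$. Applying (7) to $P^iX^i_P$ gives the first inequality in (5). Since $w^i\le X_P^i/(X_P^i+3\beta)$, applying it to $X_P^i$ gives $w^iX_Q^i\le e^\zeta X_P^i$. The second inequality follows from $1-Q^i\le(1+\eta)(1-P^i)+\beta$ and $w^iX_Q^i\le1$.

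**Step 2: inefficiency before thinning.** Let $E_y$ be the event that the highest value exceeds $y$ and the winner's value does not. The winner's value is zero if there is no sale. The inefficiency is $\int_0^1\Pr(E_y)\,dy$.

Fix $v^{-j}$, and let $V$ be the upper interval of values with which $j$ wins. The section of $E_y$ in $v^j$ is an interval in each of the following cases.

- If no other value exceeds $y$, it is $(y,1]\setminus V$.
- If the winner among the others has value above $y$, it is $V\cap[0,y]$.
- In the remaining case, it is $V^c\cup[0,y]$.

Let $\pi(u)$ be the probability of $E_y$ under $\prod_jR_u^j$. Let $v^{(j)}$ be $v$ with coordinate $j$ resampled. Applying (6) to the sections gives

$$\pi'(u)\le2\eta\sum_j\Pr\big(v\in E_y,\ v^{(j)}\notin E_y\big)+n\beta.$$

Given $v\in E_y$, set aside the winner, if any, and one buyer with value above $y$. Resampling any other buyer leaves $E_y$ only if she becomes the winner.

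Order the finitely many score and index pairs by priority, and insert a reserve level just below the positive scores. For a level $\ell$, let $q(\ell)$ be the expected number of buyers strictly above it. Let $\ell(v)$ be the highest among the realized levels and the reserve. No buyer is above $\ell$ with probability at most $e^{-q(\ell)}$. Applying this to the highest level with $q(\ell)>\Lambda$, if there is one, shows that $\Pr(q(\ell(v))>\Lambda)\le e^{-\Lambda}$.

The sum above is thus at most $(2+\Lambda)\pi(u)+ne^{-\Lambda}$. It follows that $\pi'\le\zeta\pi+3n\beta$, so $\pi(1)\le e^\zeta(\pi(0)+3n\beta)$. Integrate over $y$.

**Step 3: thinning.** By (7), $X_Q^i(z)(1-w^i(z))\le\min\{1,9\beta/Q^i(z)\}$. For $v^i\sim Q^i$, we have $\Pr(Q^i(v^i)\le a)\le a$. Thinning therefore withholds the item with probability at most $n\int_0^1\min\{1,9\beta/a\}\,da\lesssim n\beta\Lambda$. ∎

**Lemma A.2.** *A coupling satisfying (4) exists for every collection of lists.*

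*Proof.* Fix $i$ and drop this index. Symmetry of $A(k,l)$ gives $\sum_kf(k)=0$. Let $\Psi(s)$ be the integral of the quantile function of $\xi(\tilde v)$ over $[1-s,1]$. By (2), the linear interpolation of $\xi$ between support points has slope at least $X(y)$. Writing $\xi$ as an integral of centered threshold indicators gives

$$\Psi(s)\ge\int_0^1X(y)\min\{sP(y),(1-s)(1-P(y))\}\,dy\ge0.\tag{8}$$

We claim that every set $S$ of $s(m+1)$ positions satisfies

$$\frac1{m+1}\sum_{k\in S}f(k)\le\kappa\Psi(s)+2\beta(1-s).\tag{9}$$

If some buyer's list passes no test, then $f=0$ and the claim holds. Otherwise the empirical distribution $Q^j$ of every full list is within $2r+\sqrt{2/(m+1)}\le3r$ of $P^j$. Pairs of positions inside $S$ cancel, so

$$\begin{aligned}\frac1{m+1}\sum_{k\in S}f(k)&\le\int_0^1Y(y)\,\frac{\#\{k\in S:Z_k>y\}\ \#\{l\notin S:Z_l\le y\}}{m(m+1)}\,dy\\&\le\Big(1+\frac1m\Big)\int_0^1Y(y)\min\{sQ(y),(1-s)(1-Q(y))\}\,dy.\end{aligned}$$

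Since $Y\le\sum_\sigma\mu_\sigma w_\sigma X_{\sigma,Q}$, inequalities (5) and (8) give (9).

Take $S$ to contain the largest values of $f$, and pass to its complement. Both $f(k)$ and $\xi(\tilde v)$ have mean zero. Hence the integral over $[0,a]$ of the quantile function of $f(k)+2\beta$ is at least that of $\kappa\xi(\tilde v)$ whenever $a$ is a multiple of $1/(m+1)$. Between these points the first integral is linear and the second is convex, so the inequality holds for all $a\in[0,1]$.

This is second-order stochastic dominance. By Strassen's theorem, if $B$ dominates $B'$ in this sense, they have a coupling with $\mathbb E[B'\mid B]\le B$ (Strassen, 1965; Shaked and Shanthikumar, 2007, Section 4.A). Given $k$, draw $\kappa\xi(\tilde v)$ from this coupling, and then draw $\tilde v$ from $P$ conditional on that value. ∎

**Lemma A.3.** *Take a plan for $P$ with gap $g$, and let values and replicas follow $G$. The replica mechanism is feasible for $G$, and its gap is at most $T+\kappa g+2nT\beta$. If $d(P_t^i,G_t^i)\le r$ for all $i,t$, its gap is at most $\kappa g+CnT\beta\Lambda$.*

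*Proof.* By (4), $D_t^i\ge\kappa(M_t^i-M_{t-1}^i)-2\beta$. The final account is thus at least $\kappa M_T^i\ge0$, whatever the reports.

Fix a history, and let $i$ report $z$ while the others are truthful. The test $A^j(k_j,l_j)$ uses only $m-1$ replicas. It is independent of the report and of $Z^j_{l_j}$. Let $\pi_j$ be its mean. The interim allocation is

$$X_t^i(z)=\Big(\prod_j\pi_j\Big)\,\mathbb E_G\,\bar x^i(z,v^{-i}),$$

which is nondecreasing. The function $Y^i$ depends only on the other lists, and $\pi_i\,\mathbb EY^i(y)=X_t^i(y)$. Since $Z^i_{l_i}\sim G_t^i$, the credit $f^i(k_i)$ satisfies (1).

For $j\ne i$, the entries of $Z^j$ are i.i.d., so $k_j$ is uniform given the lists. Conditional on all lists and on $k_i$, the other surrogates therefore have the product law $P^{-i}$ and are independent of $\tilde v^i$. The conditional mean of $M_t^i-M_{t-1}^i$ is then $\bar\xi^i(k_i)$. Thus $D_t^i$ is a valid credit, and Lemma 1(ii) gives feasibility.

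The gap equals total inefficiency plus $\kappa\sum_iM_0^i+2nT\beta$. This proves the first bound.

When all buyers are truthful, the same argument shows that the surrogate sequence has law $P$. If $d(P_t^i,G_t^i)\le r$, each test fails with probability at most $1/(nTN)$ by Lemma C.1. Apply Lemma A.1 to each priority rule, and average over $\mu$ and the surrogate history. Total inefficiency is at most $e^\zeta$ times that of the plan, plus $CnT\beta\Lambda+1/N$. ∎

*Proof of Theorem 1.* Feasibility follows from Lemma A.3, conditionally on $\hat F$. With probability at least $1-1/N$, we have $d(\hat F_t^i,F_t^i)\le r$ for all $i,t$. Condition on such an $\hat F$.

Round $F$ down to a finite grid of mesh at most $h$ that contains zero and all atoms of $\hat F$. Call the result $P$. Rounding fixes $\hat F$, and preimages of intervals are intervals. Hence $d(P_t^i,\hat F_t^i)\le r$.

Lemma C.2 gives a plan for $P$ with gap at most $L(F)+(n+1)Th$. Apply Lemma A.3 to it with $G=\hat F$, and let $h\to0$. This gives

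$$L(\hat F)\le\kappa L(F)+CnT\beta\Lambda.$$

Applying Lemma C.2 to $\hat F$ on the same grids shows that its best plan has gap at most $L(\hat F)$. A second application of Lemma A.3, now with $G=F$, bounds the gap of our mechanism by $\kappa^2L(F)+CnT\beta\Lambda$.

On the exceptional event, the best plan still has gap at most $T$, since never selling is a plan. By Lemma A.3, this event contributes $O(T/N)$. Subtract $L(F)$, and use $\kappa^2-1\lesssim\eta\Lambda$ and $\beta\asymp\Lambda/(\eta N)$. ∎

*Proof of Theorem 2.* Put $\ell=\log(4nT)$, and break all ties by index. Disclose the first samples. Let $\hat T_i$ count the periods in which buyer $i$ has the highest one, and start her account at $b^i=C_1(\sqrt{\hat T_i\ell}+\ell)$.

While all accounts are at least one, give the item to the highest report and charge that report. Let $y^i$ be the highest competing report, or zero if there is none, and let $Z_t^i$ be the second sample. Credit buyer $i$ with

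$$D_t^i=(z_t^i-y^i)_+-(Z_t^i-y^i)_+.$$

Once some account falls below one, stop allocating and crediting. The credits are valid and lie in $[-1,1]$, so refunding the accounts gives a feasible mechanism by Lemma 1(ii).

Without stopping, the credits of a truthful buyer are independent and centered. Their total variance is at most $2\mathbb E\hat T_i$. By the maximal Bernstein inequality, all their partial sums exceed $-C(\sqrt{\ell\,\mathbb E\hat T_i}+\ell)$ with probability at least $1-e^{-\ell}$. By the Chernoff bound, $\mathbb E\hat T_i\le2\hat T_i+8\ell$ with probability at least $1-e^{-\ell}$.

For large $C_1$, the mechanism therefore stops with probability at most $1/T$. Its gap is at most $1+\sum_i\mathbb Eb^i\le1+C_1(\sqrt{nT\ell}+n\ell)$, because $\sum_i\hat T_i=T$. ∎

*Proof of Corollary 1.* Either Theorem 2 or never selling guarantees gap at most $\bar L=\min\{T,C\Lambda\sqrt{nT}\}\lesssim\Lambda T\gamma$. In particular, $L(F)\le\bar L$ and $T\mathscr R\le\bar L$.

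Set $\eta=r\sqrt{18nT/\bar L}\ge\sqrt{18n}\,r$. If $\eta\le1/(6\Lambda)$, Theorem 1 gives

$$T\mathscr R\lesssim\Lambda^{3/2}\sqrt{nT\bar L/N}.$$

Otherwise $\bar L\le6\eta\Lambda\bar L$ gives the same bound. Substitute $\bar L\lesssim\Lambda T\gamma$. ∎

## Appendix B. Proofs for lower bounds

In both proofs, the distributions are indexed by independent uniform signs $\theta_t^i$. Flipping one sign moves mass $O(q\delta)$ between two atoms of mass at least $q$. The corresponding one-sample Kullback–Leibler divergence is $O(q\delta^2)$. By Pinsker's inequality, the laws of the seller's data differ in total variation by at most

$$C\delta\sqrt{qN}.\tag{10}$$

*Proof of Theorem 3.* Let $q=1/(40\max\{n,T\})$ and $0<\delta\le1/8$. Buyer 1 has value $0$ or $1/4$ with equal probability. Buyer $i\ge2$ has value $1$ with probability $q$, value $1/2$ with probability

$$a_t^i=\frac{2q(1-q)^{-(t-1)}}{1-4\theta_t^i\delta}\in[q,8q],$$

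and value $0$ otherwise.

**Step 1: a bound on revenue.** Fix a feasible mechanism and a buyer $i\ge2$. The process $\lambda_t=\prod_{s\le t}\mathbf 1\{v_s^i\ne1\}/(1-q)$ is a nonnegative martingale with $\lambda_0=1$. By Lemma 1(i),

$$\mathbb E[\lambda_t(M_t-M_{t-1})\mid H_{t-1}]=-\lambda_{t-1}q\big(U_t(1)-\mathbb E_v[U_t(v)\mid v\ne1]\big)\le-\frac q2\lambda_{t-1}X_t(1/2).$$

Since $\mathbb E\lambda_TM_T\ge0$, summing gives

$$\mathbb EM_0\ge\frac q2\sum_t\mathbb E[\lambda_{t-1}X_t(1/2)].\tag{11}$$

Define $\varphi_t^i=1/4+\theta_t^i\delta$ if $i\ge2$ has value $1/2$ and has never had value $1$. In all other cases, put $\varphi_t^i=v_t^i$. The choice of $a_t^i$ makes the right side of (11) equal to $\mathbb E\sum_t(v_t^i-\varphi_t^i)x_t^i$. Hence

$$\mathrm{Rev}\le\mathbb E\sum_{t,i}\varphi_t^ix_t^i.\tag{12}$$

**Step 2: the optimum.** Round reports down to the support, and allocate to the largest positive $\varphi_t^i$, with ties broken by index. This rule is monotone. For $i\ge2$, it has $X_t(1/2)\ge\frac12(1-9nq)\ge\frac14$ and $U_t(z)=(z-\frac12)_+X_t(1/2)$.

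Let $X_t^\circ$ be the value that $X_t(1/2)$ would take if $i$ had never reported $1$. It depends only on the others' reports. Charge reports as in Lemma 1(ii), and refund

$$\frac q2\sum_tX_t^\circ+\sum_t\Big(U_t(z_t)-\frac q2X_t(1/2)\Big).$$

If $i$ never reports $1$, this equals $\sum_tU_t(z_t)\ge0$. Otherwise it is at least $1/8-qT/2>0$. Buyer 1 receives $\sum_tU_t^1(z_t)$, which is nonnegative and vanishes on her support. Lemma 1(ii) gives feasibility.

By independence, $\mathbb E[\lambda_{t-1}X_t(1/2)]=\mathbb E[\lambda_{t-1}X_t^\circ]=\mathbb EX_t^\circ$. Thus (11) and (12) are equalities, and $\mathrm{OPT}=\mathbb E\sum_t\max_i\varphi_t^i$.

**Step 3: testing.** For $i\ge2$, let $E_{it}$ be the event that $v_t^i=1/2$, $v_t^1=1/4$, all other current values are zero, and $i$ has never had value $1$. These events are disjoint for fixed $t$, and each has probability at least $q/8$. Put $e_{it}=\mathbb E[x_t^i\mid E_{it}]$. By (12),

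$$\mathrm{OPT}-\mathrm{Rev}\ge\frac{q\delta}8\sum_{t,\,i\ge2}\Big(\mathbf 1\{\theta_t^i=1\}(1-e_{it})+\mathbf 1\{\theta_t^i=-1\}e_{it}\Big).$$

For a sample-based mechanism, $\theta_t^i$ affects $e_{it}$ only through the samples. Choose $\delta=c\min\{1,(qN)^{-1/2}\}$ so that (10) is at most $1/2$. Each summand then averages to at least $1/4$. Therefore $\mathscr R\gtrsim nq\delta$, and $nq\asymp\gamma^2$. ∎

*Proof of Theorem 4.* We may assume $T\ge2^{14}n$, since otherwise the bound is nonpositive for large $C$. Put

$$u=\frac1{2n},\qquad q=\frac1{64}\sqrt{u/T},\qquad \rho=\frac qu\asymp\gamma,\qquad p=(1-u)^{n-1}\ge\frac12.$$

For $0<\delta\le1/2$, let $F_t^i$ give the values $1/3$, $2/3$ and $1$ the probabilities $2q(1+\theta_t^i\delta)$, $q$ and $u$. The remaining mass is at zero. Let $W_0=T(1-(1-u)^n)$.

**Step 1: an auxiliary control problem.** Let $B_1,\dots,B_T$ be independent Bernoulli$(u)$ variables. A *schedule* consists of $b\ge0$ and functions $g_t(B_1,\dots,B_{t-1})\ge0$ such that

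$$S_t=b+\sum_{k\le t}g_k(B_k-u)\ge0$$

on every path. Put $s_t=\min\{g_t,2\}$. The value of the schedule is $V=2q\,\mathbb E\sum_ts_t-b$. Let $\Phi$ be the supremum of $V$. We claim that, for a universal $c_1>0$ and every schedule,

$$\Phi\ge c_1qT,\qquad 2q\,\mathbb E\sum_t\min\{s_t,2-s_t\}\ge V.\tag{13}$$

For the first claim, take $g_t=\tau S_{t-1}$ with $\tau=2/(qT)$. This is a schedule because $\tau u\le1$. Put $K=\tau^2uT=2^{14}$, and choose $b$ with $\tau b=4e^{-K}$. Then $\mathbb ES_t=b$ and $\mathbb ES_t^2\le b^2e^K$. The inequality $\min\{g,2\}\ge g-g^2/8$ gives $\mathbb Es_t\ge\tau b/2$. Thus $V\ge b=2e^{-K}qT$.

For the second claim, put $R=\sqrt{uT}\ge1$ and $\psi(x)=R^2(1-e^{-x/R})$. This function is concave, with $0\le\psi(x)\le Rx$ for $x\ge0$ and $\psi''\le-e^{-2}$ on $[0,R+1]$. When $S_{t-1}\le R$, comparing $\psi$ with its tangent at $S_{t-1}$ on the event $B_t=1$ gives

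$$\psi(S_{t-1})-\mathbb E[\psi(S_t)\mid B_1,\dots,B_{t-1}]\ge\frac{u\,s_t^2}{8e^2}.$$

The left side is always nonnegative, and its expectations sum to at most $Rb$. Also $\Pr(S_{t-1}>R)\le b/R$. Consequently,

$$\mathbb E\sum_ts_t^2\le\frac{8e^2Rb}u+\frac{4Tb}R\le64b\sqrt{T/u}=\frac bq.$$

The claim follows from $\min\{s,2-s\}\ge s-s^2/2$.

**Step 2: a seller with samples.** Fix a sample-based mechanism. Let $\alpha_t^i$ and $\omega_t^i$ be buyer $i$'s expected allocations at values $1/3$ and $2/3$, given $H_{t-1}$ and given that no other buyer has value $1$. Welfare is at most one when somebody has value $1$, so

$$\mathrm{Rev}\le W_0+\sum_i\Big(\frac{2pq}3\sum_t\mathbb E\big[\alpha_t^i+\omega_t^i+\theta_t^i\delta\alpha_t^i\big]-\mathbb EM_0^i\Big).$$

Fix $i$ and put $B_t=\mathbf 1\{v_t^i=1\}$. By (1), the nonnegative martingale $\mathbb E[M_t\mid B_1,\dots,B_t]$ has increments $g_t'(B_t-u)$, where

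$$\begin{aligned}g_t'&=\mathbb E\big[U_t(1)-\mathbb E_v[U_t(v)\mid v\ne1]\ \big|\ B_1,\dots,B_{t-1}\big]\\&\ge(1-8q)\frac p3\,\mathbb E[\alpha_t+\omega_t\mid B_1,\dots,B_{t-1}].\end{aligned}$$

Here we used $U_t(0)=0$, $\Pr(v>0\mid v\ne1)\le8q$, and $U_t(1)\ge p(\alpha_t+\omega_t)/3$.

Dividing this martingale by $(1-8q)p/3$ gives a schedule with $\mathbb Es_t\ge\mathbb E[\alpha_t+\omega_t]$. It follows that

$$2q\sum_t\mathbb E[\alpha_t+\omega_t]-\frac3p\,\mathbb EM_0\le\Phi+32q^2T.$$

The sign $\theta_t^i$ affects $\mathbb E\alpha_t^i$ only through the samples. Averaging over the signs and using (10), we obtain

$$\mathbb E_\theta\mathrm{Rev}\le W_0+\frac{np}3\Big(\Phi+32q^2T+CqT\delta^2\sqrt{qN}\Big).\tag{14}$$

**Step 3: an informed seller.** Take a schedule with value $V\ge0$ and keep one copy for each buyer. Its bits are generated below. Put $\nu=1-4\rho\ge1/2$. For each buyer, set $\alpha_t=s_t/2$ if $\theta_t^i=1$, and $\alpha_t=(s_t-1)_+$ otherwise. Then $0\le\alpha_t\le s_t-\alpha_t\le1$.

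If some buyers report $1$, allocate to one of them. Otherwise allocate only if exactly one buyer reports at least $1/3$. Choose her probability of receiving the item so that her interim allocation is $p\nu\alpha_t$ on $[1/3,2/3)$ and $p\nu(s_t-\alpha_t)$ on $[2/3,1)$. This is possible because all other values are zero with probability at least $p(1-8nq)=p\nu$. The rule is monotone, since $X_t(1)\ge p$.

Write $\bar U_t=\int U_t\,dF_t^i$. We have $U_t(1/3)=0$ and $U_t(1)=p\nu s_t/3$, so

$$uU_t(1)\le\bar U_t\le(u+q)U_t(1)\le upg_t/3.$$

After report $z$, draw $B_t=1$ with probability

$$u+\frac{U_t(z)-\bar U_t}{pg_t/3}\in[0,1],$$

or with probability $u$ if $g_t=0$. Then $\frac p3g_t(B_t-u)$ is a valid credit. Charging reports and refunding $\frac p3S_T$ gives a feasible mechanism by Lemma 1(ii).

Under truthful reporting, each buyer's bits are independent Bernoulli$(u)$ variables for every $\theta$. For fixed $s_t$, the average of $\theta_t^i\alpha_t$ over the sign is $\frac14\min\{s_t,2-s_t\}$. By (13),

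$$\begin{aligned}\mathbb E_\theta\mathrm{OPT}&\ge W_0+\frac{np}3\Big(2q\nu\,\mathbb E\sum_t\big(s_t+\tfrac\delta4\min\{s_t,2-s_t\}\big)-b\Big)\\&\ge W_0+\frac{np}3\Big(\big(1+\tfrac\delta8\big)V-16\rho qT\Big).\end{aligned}$$

Let $V\to\Phi$ and subtract (14). Using (13) and $q\le\rho$ gives

$$\mathscr R\ge\frac{npq}3\Big(\frac{c_1\delta}8-48\rho-C\delta^2\sqrt{qN}\Big).$$

Take $\delta=c\min\{1,(qN)^{-1/2}\}$ with $c$ small. The theorem follows from $nq\asymp\rho\asymp\gamma$. ∎

## Appendix C. Auxiliary lemmas

*Proof of Lemma 1.* (i) Values are independent over time. Reporting $z$ with value $v$, and being truthful afterwards, therefore gives continuation utility $vX_t^i(z)$ plus a term that does not depend on $v$. Myerson's (1981) lemma shows that $X_t^i$ is nondecreasing and that truthful utility is $U_t^i(v)$ plus a constant. Centering gives (1). Ex post individual rationality gives $M_t^i\ge0$. Revenue is welfare minus utility.

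(ii) When the others are truthful, buyer $i$ cannot affect $b^i$. A period in which she has value $v$ and reports $z$ contributes, in conditional expectation,

$$(v-z)X_t^i(z)+U_t^i(z)-\int U_t^i\,dF_t^i\ \le\ U_t^i(v)-\int U_t^i\,dF_t^i,$$

with equality at $z=v$. In each future period, the right side has mean zero under any strategy. Truthful reporting is thus optimal. It yields total utility equal to the refund, which is nonnegative and has mean $\mathbb Eb^i$. ∎

**Lemma C.1.** *For large $C_0$ and $N\ge4$, the empirical distribution $\hat P$ of $m-1$ or $m$ independent draws from $P$ satisfies $d(\hat P,P)\le r$ with probability at least $1-1/(nTN)$.*

*Proof.* We use the relative Vapnik–Chervonenkis inequalities (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). For $k$ draws and a class with growth function $\mathcal S$, with probability at least $1-\alpha$ all its sets satisfy

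$$|\hat P(A)-P(A)|\le2\sqrt{\max\{\hat P(A),P(A)\}\,\frac{\log\mathcal S(2k)+\log(8/\alpha)}k}.$$

Intervals and their complements have $\mathcal S(k)=O(k^2)$. Divide by $\sqrt{\hat P(A)}+\sqrt{P(A)}$, and take $\alpha=1/(nTN)$. ∎

**Lemma C.2.** *Let $\lfloor\cdot\rfloor$ round down to a finite grid, with $v-\lfloor v\rfloor\le h$ on $[0,1]$. Let $P$ be the law of the rounded values under $F$. Then $P$ has a plan with gap at most $L(F)+(n+1)Th$.*

*Proof.* Take a feasible mechanism for $F$. Replace $x_t$ and $M_t$ by their conditional expectations given the rounded values through period $t$. Measured at the rounded values, inefficiency increases by at most $h$ per period.

Fix a buyer and a rounded history through $t-1$. Let $\bar X$ be the conditional average of $X_t$, extended as a constant beyond $1$, and put $\bar U(z)=\int_0^z\bar X$. The new interim allocation is $X(z)=\mathbb E[\bar X(v)\mid\lfloor v\rfloor=z]$. It is nondecreasing and at most $\bar X(z+h)$. Define

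$$e_t(z)=\bar U(z+h)-\mathbb E[\bar U(v)\mid\lfloor v\rfloor=z]\in[0,h].$$

Add $e_t(\lfloor v_t\rfloor)-\int e_t\,dP_t^i$ to the period-$t$ increment of the balance, and add $Th$ to the initial balance. The balances remain nonnegative. By (1), $\xi(z)$ now equals $\bar U(z+h)$ minus its mean. Since $\bar U(z'+h)-\bar U(z+h)\ge(z'-z)\bar X(z+h)$, condition (2) holds.

The gap has increased by at most $(n+1)Th$. Take the infimum over feasible mechanisms, and recall that the linear program for plans attains its minimum. ∎

The last lemma is known; see Manelli and Vincent (2010) and Cai, Daskalakis and Weinberg (2012). We include a short proof.

**Lemma C.3.** *For independent, finitely supported values, every vector $(X^i)$ of nondecreasing interim allocations of one item is induced by a finite lottery over priority rules.*

*Proof.* Priority rules induce finitely many interim vectors. By separation, it suffices to show that for any weights $\varphi^i$, some priority rule attains at least $\sum_i\mathbb E[\varphi^iX^i]$.

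Let $\bar\varphi^i$ be the projection of $\varphi^i$ onto the cone of nondecreasing functions in $L^2(P^i)$. Then $\mathbb E[\varphi^iX^i]\le\mathbb E[\bar\varphi^iX^i]$, and $\bar\varphi^i$ equals the average of $\varphi^i$ on each of its level sets. The priority rule $\sigma$ with scores $\bar\varphi^i$ maximizes $\sum_i\bar\varphi^ix^i$ pointwise. Its interim allocations are constant on those level sets. Hence

$$\sum_i\mathbb E[\varphi^iX^i]\le\sum_i\mathbb E[\bar\varphi^iX^i_{\sigma,P}]=\sum_i\mathbb E[\varphi^iX^i_{\sigma,P}].\qquad∎$$
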